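\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\mk}{\Bbbk}
\newcommand{\calB}{\mathcal B}\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}\newcommand{\calU}{\mathcal U}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\spe}{sp}

\title[Characters and branching rules]{Characters and branching rules for all
irreducible representations of quantum groups at roots of 1}
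\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every finite dimensional representation of a quantum group at a
root of 1 a character, with values in the $K$-theory of fixed point varieties in
partial flag varieties. We prove that the character determines the composition
factors, and that restriction to a Levi subalgebra corresponds to pull-back. This
gives a branching rule in all types, with no genericity assumption. For
$GL(n-1)\subset GL(n)$ it becomes an interlacing rule whose two extreme cases are
the rules of Gelfand--Zeitlin and of De Concini--Maffei.
\end{abstract}

\maketitle

\section{Introduction}

The bases of Gelfand and Zeitlin \cite{GZ} rest on the branching rule from
$GL(n)$ to $GL(n-1)$. De Concini and Maffei \cite{DM} found a branching rule for
generic representations of quantum groups at roots of 1. The purpose of this
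paper is to give one for all representations.

Let $G$ be a reductive group with simply connected derived group, and let $q$ be
a root of 1 of odd order $\ell>1$ satisfying condition (H) of Section
\ref{sec:even}. For $GL(n)$ this condition is empty. For simple $G$ it says that
$\ell$ is prime to the bad primes and to the order of the center. An irreducible
representation $V$ of $U_q(G)$ lies over a point $x$ of the open cell $BB^-$. If
$L$ is a standard Levi subgroup, the restriction $V|_L$ of $V$ to $U_q(L)$ lies
over the projection $y$ of $x$ to $L$. The theorem of \cite{DM}, proved with a
simultaneous Steinberg section and the method of \cite{DPRR}, assumes that $V$
has maximal dimension and that $y$ is regular semisimple. For simple $G$ and
$L\neq G$ it says that all irreducible representations over $y$ occur equally
often. Nothing so uniform holds in general, since the case $x=1$ contains the
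classical branching problem.

We solve the general problem by means of characters. A weight $\mu$ determines a
parabolic subgroup $P_\mu$. For suitable $\mu$, which represent all classes
modulo $\ell$, we define an element
$$\ch_\mu(V)\in K\big((G/P_\mu)^x\big)$$
of the Grothendieck group of coherent sheaves on the fixed locus of $x$. It
refines the trace of $K_{2\mu}$ on $V$. In Theorem \ref{teo:inversion} we recover
the composition factors of $V$ from these classes by an inversion formula. In
particular the characters of the irreducible representations over $x$ are
linearly independent. Our main result, Theorem \ref{teo:branch}, is that the
multiplicities $[V|_L:V']$ are the unique solution of the equations
$$\sum_{V'}[V|_L:V']\,\ch_\mu(V')=i_\mu^*\ch_\mu(V),\qquad
i_\mu:L/(L\cap P_\mu)\hookrightarrow G/P_\mu .$$
There is no assumption on $x$, $y$ or $V$. The uniform answer of \cite{DM} is the
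case in which all these intersections with $\mu\neq0$ vanish, and it extends to
many singular conjugacy classes (Corollary \ref{cor:uniform}).

In the last two sections we make the rule explicit. For semisimple $x$ we express
$\ch_\mu(V)$ through the weight multiplicities of $V$. For $GL(n)$ and any $x$ we
show that the Grothendieck group is spanned by representations induced from Weyl
modules of a Levi subgroup $GL(m_1)\times\dots\times GL(m_h)$. Theorem
\ref{teo:GL} gives their restriction to $GL(n-1)$: each of the $h$ blocks
branches by interlacing, and $h-1$ new blocks of size one appear, each with
$\ell$ possible parameters.

The rule concerns composition factors, and it takes characters as its input. We
do not compute the character of each individual irreducible representation. That
problem contains the problem of their dimensions, which for $x=1$ already
involves Kazhdan--Lusztig polynomials.

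Our characters are modelled on Osborne's formula for real groups \cite{HS}. The
relation between non restricted representations and sheaves on Springer fibers is
due to Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}. It was developed for
quantum groups by Backelin and Kremnizer \cite{BK} and by Tanisaki \cite{T1,T2}.
The inversion formula is suggested by their localization theorems, but we do not
use them, and we allow singular central characters and small $\ell$. Generic
branching rules for quantum symmetric pairs are given in \cite{SZ}.
Gelfand--Zeitlin bases for particular families of representations at roots of 1
are constructed in \cite{AAC,CHZ}, and special cases of Theorem \ref{teo:GL} can
be read from the partially periodic representations of \cite{AAC}.

\section{The quantum group and its even part}\label{sec:even}

Let $\mk$ be an algebraically closed field of characteristic zero, and $G$ a
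connected reductive group over $\mk$ with simply connected derived group. Fix
opposite Borel subgroups $B=TN$ and $B^-=TN^-$, and put $\calB=G/B$, $r=\dim T$.
We denote by $\Lambda$ the character lattice, by $\Phi$ the roots, by $\alpha_i$
the simple roots, by $\varpi_i\in\Lambda$ a choice of fundamental weights, by
$2\rho$ the sum of the positive roots and by $W$ the Weyl group. Fix a primitive
root of unity $q$ of odd order $\ell>1$, and a $W$-invariant symmetric rational
form on $\Lambda$ with $(\alpha_i,\alpha_i)=2d_i$, $d_i\in\{1,2,3\}$. We assume
the following condition, which is inherited by Levi subgroups.

\begin{enumerate}
\item[(H)] $\ell$ is prime to the $d_i$, to the bad primes of $\Phi$ and to the
denominators of the form, and the form is perfect on $\Lambda/\ell\Lambda$.
\end{enumerate}

Let $U_q(G)$ be the De Concini--Kac algebra with generators $E_i,F_i,K_\lambda$
of \cite[\S5]{DM}, with the coproduct of \cite{Lu}. We work with its even part
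$U=U(G)$, generated by the $E_i$, $F_iK_{\alpha_i}$ and $K_{2\lambda}$. It is
graded by $\Lambda$, the coproduct maps it to $U_q(G)\otimes U$, and it is stable
under the automorphisms $T_i=T'_{i,-1}$ of \cite{Lu}. Let $U^+$ be generated by
the $E_i$, and $U^\geq$ by the $E_i$ and $K_{2\lambda}$. For $\gamma\in\Lambda$
let $\omega^\gamma$ be the automorphism of $U^\geq$ given by
$$E_i\mapsto q^{(\gamma,\alpha_i)}E_i,\qquad
K_{2\lambda}\mapsto q^{2(\gamma,\lambda)}K_{2\lambda}.$$
We write $\dot U$ for Lusztig's form with divided powers and $\mathfrak u$ for
the small quantum group. Their modules are always graded by $\Lambda$, with
$K_\lambda$ acting by $q^{(\lambda,\gamma)}$ in degree $\gamma$.

\subsection{Known facts}
We shall use the following results.

\begin{enumerate}[\bf F1.]
\item (\cite{DK,DP2}) A reduced expression of the longest element of $W$ gives
root vectors $E_{\beta_k}=T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}E_{i_k}$, whose
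ordered monomials are a basis of $U^+$. For $j<k$, the element
$E_{\beta_j}E_{\beta_k}-q^{(\beta_j,\beta_k)}E_{\beta_k}E_{\beta_j}$ is a
polynomial in the $E_{\beta_m}$ with $j<m<k$.

\item (\cite{DKP,DL}; for this form see also \cite[\S1]{T1}, \cite[\S6]{LTV}) The
elements $E_\beta^\ell$, $(F_\beta K_\beta)^\ell$, $K_{2\lambda}^\ell$ generate a
central subalgebra $Z$, stable under the $T_i$, over which $U$ is free of rank
$\ell^{\dim G}$. The adjoint action makes $U$ a $\dot U$-module algebra. There is
an isomorphism $Z\simeq\mk[BB^-]$ under which $\dot U$ acts through the Frobenius
map, by the derivative of $(gf)(x)=f(g^{-1}xg)$. At the point $ntn^-$ the value
of $K_{2\lambda}^\ell$ is $\lambda(t)$, the $E_\beta^\ell$ are coordinates of
$n^-$, and the $(F_\beta K_\beta)^\ell$ are coordinates of $n$. For a standard
Levi subgroup $L$, the inclusion $Z(L)\subset Z$ corresponds to projecting $n$
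and $n^-$ to $L$.

\item (\cite[5.3.4, 37.1.2]{Lu}) Lusztig's operator $\mathsf T_i$ on integrable
modules satisfies $\mathsf T_i(um)=T_i(u)\mathsf T_i(m)$. On a tensor product it
equals
$$\Big(\sum_nc_nF_i^{(n)}\otimes E_i^n\Big)(\mathsf T_i\otimes\mathsf T_i),\qquad
c_n=q^{-d_in(n-1)/2}(q^{-d_i}-q^{d_i})^n.$$

\item (\cite[4.5, 4.10]{DP3}, \cite[Theorem 2.11]{BG1}) Let $S$ be an irreducible
$U^\geq$-module on which the $E_\beta^\ell$ act as the coordinates of a point of
$N^-\cap BwB$. Then $S$ is isomorphic to its twist by $\omega^\gamma$ for every
$\gamma\in(1-w)\Lambda$. (The algebra in these references differs from $U^\geq$
only by central Laurent variables and square roots of central units.)

\item (\cite{Lu2}) Every irreducible graded $\mathfrak u$-module is the
restriction of a $\dot U$-module, with grading shifted by an element of
$\ell\Lambda$. The formal characters of these modules are linearly independent.
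\end{enumerate}

For $x\in BB^-$ let $U_x$ be the fiber of $U$ at $x$. Since
$K_\lambda=K_{(\ell+1)\lambda}K_\lambda^{-\ell}$, this is also the fiber of
$U_q(G)$ at any point of the Poisson dual group above $x$. So nothing is lost in
passing to $U$. All Grothendieck groups will be tensored with $\mk$. We denote by
$R_x=R_x(G)$ that of finite dimensional $U_x$-modules.

\subsection{Reduced weights}
For $\mu\in\Lambda$ define $t_\mu\in T$ by $\gamma(t_\mu)=q^{2(\mu,\gamma)}$. By
(H) this identifies $\Lambda/\ell\Lambda$ with the $\ell$-torsion subgroup
$T[\ell]$. We call $\mu$ \emph{reduced} if $(\mu,\beta)=0$ for every root $\beta$
with $\beta(t_\mu)=1$.

\begin{lemma}\label{lem:reduced}
Every class in $\Lambda/\ell\Lambda$ contains a reduced weight. If $\mu$ is
reduced, its stabilizer $W_\mu$ equals the stabilizer of $t_\mu$.
\end{lemma}

\begin{proof}
The roots with $\beta(t_\mu)=1$ form a closed subsystem $\Phi'$. The torsion of
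$\mathbb Z\Phi/\mathbb Z\Phi'$ involves only bad primes, so
$\Phi'=\Phi\cap\mathbb Q\Phi'$. After conjugation, $\Phi'$ is therefore spanned
by simple roots. Adding multiples of the $\ell\varpi_i$, we can make $\mu$
orthogonal to these and positive on the other simple roots. It is then reduced.

By (H), $\Lambda/\mathbb Z\Phi$ has no torsion of order dividing $\ell$, because
the coroot lattice is saturated. So if $w$ fixes $t_\mu$, then
$w\mu-\mu\in\ell\mathbb Z\Phi$. The stabilizer of $\mu$ in the affine Weyl group
$W\ltimes\ell\mathbb Z\Phi$ is generated by reflections. Hence $w$ is a product
of reflections in roots of $\Phi'$, and these fix $\mu$ if it is reduced.
\end{proof}

\section{Families of representations over a conjugacy class}

Fix $x\in BB^-$ and put
$$Y=\{g\in G: g^{-1}xg\in BB^-\},\qquad \calU=U\otimes_Z\mk[Y],$$
where $z\in Z$ is sent to the function $z(g^{-1}xg)$. We let $\dot U$ act on
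$\mk[Y]$ through the Frobenius map and right translations. In particular a
function with $f(gt)=\nu(t)f(g)$ has degree $\ell\nu$. By F2, $\calU$ is a graded
algebra and a $\dot U$-module. The functions $\delta_i=K_{-2\varpi_i}^\ell$ are
the principal minors of $g^{-1}x^{-1}g$, and $Y$ is the locus where
$\delta=\prod\delta_i$ does not vanish.

Let $U^f\subset U$ consist of the specializations of elements which are locally
finite under the adjoint action for generic parameter. It contains $K_{-2\lambda}$
for dominant $\lambda$ \cite{JL}, hence also $E_iK_{-2\varpi_i}$ and
$F_iK_{\alpha_i}K_{-2\varpi_i}$. Thus $U=U^f[\delta^{-1}]$. If $\calU^f$ is the
image of $U^f\otimes\mk[G]$, then $\calU^f$ is an integrable $\dot U$-module and
$\calU=\calU^f[\delta^{-1}]$.

The use of derivations in the next proof comes from \cite{DKP,BG2}.

\begin{proposition}\label{prp:family}
There is a bijection $V\mapsto\mathfrak p_V$ from irreducible $U_x$-modules to
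minimal primes of $\calU$, such that $\calE_V=\calU/\mathfrak p_V$ is an Azumaya
algebra over $\mk[Y]$ with fiber $\End(V)$ at $1$. The ideals $\mathfrak p_V$ are
pairwise comaximal, graded and $\dot U$-stable.
\end{proposition}

\begin{proof}
Let $X$ be $E_i$ or $F_iK_{\alpha_i}$, and let $\partial$ be the action of
$E_i^{(\ell)}$ or $F_i^{(\ell)}$ respectively. For generic parameter $v$ and
homogeneous $u$ we have
$$\partial u=\sum_{j=0}^\ell\frac{(-1)^jv^{b_j}}{[\ell-j]!\,[j]!}X^{\ell-j}uX^j,$$
where the $b_j$ are affine functions of $\deg u$, and $b_0,b_\ell$ are divisible
by $\ell$. Letting $v\to q$ we obtain
\begin{equation}\label{eq:der}
\partial u=Du+\sum_jb'_jX^{\ell-j}uX^j,\qquad
Du=\lim_{v\to q}\frac{[X^\ell,u]}{[\ell]!}+b(\deg u)X^\ell u.
\end{equation}
Here $b$ is linear, so $D$ is a derivation, and the scalars $b'_j$ depend only on
$\deg u$ modulo $\ell$. Taking $u=1$ shows that the sum vanishes on central
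elements with degree in $\ell\Lambda$. So $D=\partial$ on $Z$. Hence $D$ extends
to a derivation of $\calU$ lifting the vector field $\partial$ on $Y$, and the
first equality in \eqref{eq:der} holds in $\calU$. Using also the grading and
commutators, we can lift every left invariant vector field to a derivation of
$\calU$.

A minimal prime $\mathfrak p$ is stable under all derivations \cite[3.3.3]{Di}.
So it is graded, and $\dot U$-stable by \eqref{eq:der}. A coherent sheaf with a
connection is locally free. This applies to $\calE=\calU/\mathfrak p$, so the
minimal primes are comaximal over the generic point of $Y$. It applies to
$\calU/(\mathfrak p+\mathfrak p')$, so they are comaximal. It applies to the
cokernel of the trace form of $\calE$, so this form is everywhere non degenerate.
Thus $\calE$ is separable, and is Azumaya over its center $\calC$.

It remains to show that $\calC=\mk[Y]$. By (H) the degrees of $\calC$ lie in
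$\ell\Lambda$. By \eqref{eq:der}, $\dot U$ acts on $\calC$ through the Lie
algebra of $G$, by derivations. The locally finite part $\calC^f$ is a
$\mk[G]$-module equivariant for right translations, so
$\calC^f=\mk[G]\otimes C_0$, where $C_0$ is the algebra of invariants. Inverting
$\delta$ gives $\calC=\mk[Y]\otimes C_0$. Therefore $C_0$ is a finite dimensional
domain, and $C_0=\mk$.
\end{proof}

The fiber of $\calE_V$ at $g\in Y$ defines an irreducible representation over
$g^{-1}xg$, which we call the \emph{transport} of $V$ by $g$. All our
constructions are compatible with transport, by left translation.

\subsection{Symmetry under the Weyl group}
Let $y_i$ be the root subgroup of $-\alpha_i$, and $\dot s_i\in G$ the
representative of $s_i$ by which $\mathsf T_i$ acts on Frobenius twists. Define
$$\tau_i(g)=g\,y_i\big(c_\ell E_i^\ell(g^{-1}xg)\big)\,\dot s_i\qquad(g\in Y).$$

\begin{lemma}\label{lem:tau}
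The map $\tau_i$ is an automorphism of $Y$. The map
$\mathbb T_i=T_i\otimes\tau_i^*$ is an automorphism of $\calU$ which acts by
$s_i$ on degrees and preserves every $\mathfrak p_V$.
\end{lemma}

\begin{proof}
For $u\in\calU^f$ put $\mathbb T_iu=\sum_nc_n\,(F_i^{(n)}\mathsf T_iu)\,E_i^n$.
If $u\in U^f$, this is $T_i(u)$. Indeed, for generic parameter, apply F3 to the
action map $U^f\otimes M\to M$ for all finite dimensional modules $M$, and then
specialize.

On $U^f\otimes\mk[G]$ the operator $\mathsf T_i$ is $\mathsf T_i\otimes\dot s_i$,
and $F_i^{(n)}$ is $\sum_kF_i^{(n-\ell k)}\otimes F_i^{(\ell k)}$. Since
$c_{n+\ell k}=c_nc_\ell^k$, we get
$\mathbb T_i(u\otimes f)=T_i(u)\otimes(f\circ\tau_i)$. In particular
$T_i(z)=z\circ\tau_i$ as functions on $Y$, for $z\in U^f\cap\mk[G]\subset Z$.
Taking $z=\delta$ shows that $\tau_i(Y)\subset Y$. So the identity holds for all
$z\in Z$, and $\mathbb T_i$ extends to $\calU$. Taking $z=T_i^{-1}E_i^\ell$ gives
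a formula for the inverse of $\tau_i$. The statement on degrees follows from
$\tau_i(gt)=\tau_i(g)s_i(t)$. Finally, the definition of $\mathbb T_i$ shows that
it preserves every $\dot U$-stable ideal.
\end{proof}

For a reduced expression $w=s_{i_1}\cdots s_{i_k}$ put
$\mathbb T_w=\mathbb T_{i_1}\cdots\mathbb T_{i_k}=T_w\otimes\tau_w^*$. Then
$\tau_w(g)$ has the form $g\,y_{i_1}(*)\dot s_{i_1}\cdots y_{i_k}(*)\dot s_{i_k}$,
so that
\begin{equation}\label{eq:tau}
\tau_w(g)\in g\dot wN.
\end{equation}

\subsection{Grothendieck groups}
We write $K(X)$ for the Grothendieck group of coherent sheaves on $X$. When $X$
is closed in a smooth variety we regard it as $K$-theory with supports, so that
pull-backs are defined.

Consider the Grothendieck group of finitely generated graded modules over a
finite graded $\mk[Y]$-algebra. Let $e^\gamma$ be the operator raising degrees by
$\gamma$. Then $e^{\ell\nu}$ is the tensor product with the line bundle on $Y/T$
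coming from $G\times_B\mk_\nu$, so it is unipotent. We denote by $\calK(-)$ the
direct summand on which all the $e^\gamma$ are unipotent, and we always project
classes to it. For $\mk[Y]$-modules supported on a $T$-stable closed set $S$,
this summand is $K(S/T)$, and $e^\gamma$ is the unipotent $\ell$-th root of a
line bundle.

\begin{lemma}\label{lem:KY}
The pull-back $K(\calB)\to K(Y/T)$ is an isomorphism.
\end{lemma}

\begin{proof}
It is onto, since $K(\calB)=K(G/T)$. Let $I$ be its kernel. Fix $j$, let $M_j$ be
the standard Levi subgroup with simple root $\alpha_j$, and put $B_j=B\cap M_j$.
The set $Y^j=\{\delta_k\neq0\text{ for all }k\neq j\}$ is stable under right
multiplication by $M_j$. Along each coset of the root subgroup of $\alpha_j$ in
$Y^j$, the function $\delta_j$ is a non zero polynomial of degree at most one. So
the divisor $D=\{\delta_j=0\}$ of $Y^j/T$ maps isomorphically onto an open subset
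of $Y^j/B_j$. Hence every class on $D$ is restricted from $Y^j/T$. As $D$ is
principal, the direct image of such a class vanishes. Thus $K(Y^j/T)=K(Y/T)$.

It follows that $I$ is the kernel of $K(G/B_j)\to K(Y^j/B_j)$. So it is stable
under the Demazure operator of the $\mathbb P^1$-bundle $G/B_j\to G/M_j$, for
every $j$. A non zero ideal of $K(\calB)$ contains the class of a point, and a
product of Demazure operators takes this class to $1$. Therefore $I=0$.
\end{proof}

\begin{proposition}\label{prp:KU}
The map $[V]\otimes c\mapsto c\,[\calE_V]/\dim V$ is an isomorphism
$R_x\otimes K(\calB)\to\calK(\calU)$. A class fixed by all the $\mathbb T_i$
equals $v\otimes1$, where $v$ is its derived fiber at $1$. For a finite
dimensional $\dot U$-module $E$ we have $E\otimes(v\otimes1)=[E\otimes v]\otimes1$.
\end{proposition}

\begin{proof}
By Proposition \ref{prp:family}, $\calK(\calU)=\bigoplus\calK(\calE_V)$. For a
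module $\calN$ over $\calE=\calE_V$, the two actions of $\calE$ on
$\calE\otimes_{\mk[Y]}\calN$ are intertwined by the Goldman element of
$\calE\otimes\calE$ \cite[IV.4.1]{KO}, which has degree zero. So both composites
of $\calE\otimes-$ with the forgetful functor induce multiplication by the unit
$[\calE]$. This proves the first claim.

The second follows, because $\mathbb T_i$ acts as $1\otimes s_i$ and
$K(\calB)^W=\mk$. For the third we may take $E$ to be a Weyl module. By F3, the
operator $(\sum c_nF_i^{(n)}\otimes E_i^n)(\mathsf T_i\otimes\mathbb T_i)$ is a
$\mathbb T_i$-semilinear automorphism of $E\otimes\calE_V$, so the second claim
applies.
\end{proof}

\section{Characters}

For $\mu\in\Lambda$ let $P_\mu\supset T$ be the parabolic subgroup whose roots
are the $\beta$ with $(\mu,\beta)\geq0$. Put $\calP_\mu=G/P_\mu$ and
$Y_\mu=\{g\in Y:g^{-1}xg\in P_\mu\}$. Then $Y_\mu/T$ is the inverse image of the
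fixed locus $\calP_\mu^x$ under the projection $p_\mu:Y/T\to\calP_\mu$.

\subsection{Nilpotent homology}
Let $U_{>0}$ be the sum of the components of $U$ of degrees $\gamma$ with
$(\mu,\gamma)>0$. For a graded $\calU$-module $\calN$ set
$$H_*(\mu,\calN)=\Tor_*^U(U/U_{>0}U,\calN).$$
This is a graded $\mk[Y]$-module on which $K_{2\mu}$ acts.

\begin{lemma}\label{lem:PBW}
Let $L$ be a standard Levi subgroup, possibly $T$, for which $\mu$ is dominant.
There are $X_1,\dots,X_m\in U$, whose degrees are the roots with $(\mu,\beta)>0$,
with the following properties.
\begin{enumerate}[\rm i)]
\item They satisfy relations as in {\rm F1}, and their ordered monomials are a
basis of a subalgebra $A_\mu$. If $\mu$ is dominant for $G$, they are root
vectors of $U^+$.
\item $U$ is a free left $A_\mu$-module and $U_{>0}U=\sum X_kU$. Hence
$H_*(\mu,\calN)=\Tor^{A_\mu}_*(\mk,\calN)$.
\item The $X_k$ whose degree is a root of $L$ are consecutive, and they form such
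a system for $U(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be the shortest element with $w^{-1}\mu$ dominant, and write
$w^{-1}=s_{i_1}\cdots s_{i_k}$. The positive roots with $(\mu,\beta)>0$ form the
inversion set of some $w'\in W$. Those which are roots of $L$ form the inversion
set of some $w''\in W_L$. So $w'$ has a reduced expression
$s_{i_{k+1}}\cdots s_{i_m}$ which begins with one of $w''$.

Consider the sequence $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. The roots
$w\beta_j$ run first through the negative, and then through the positive roots
with $(\mu,\beta)>0$. So the $\beta_j$ are the roots with
$(w^{-1}\mu,\beta)>0$, and the word $s_{i_1}\cdots s_{i_m}$ is reduced. Extend it
to a word for the longest element. By F1 and the triangular decomposition,
$E_{\beta_1},\dots,E_{\beta_m}$ satisfy i) and ii) for $w^{-1}\mu$. Put
$X_j=T_wE_{\beta_j}$. Then iii) holds because
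$T_wT_{i_1}^{-1}\cdots T_{i_k}^{-1}=1$.
\end{proof}

Let $\calF$ be a graded coherent sheaf with an action of $K_{2\mu}$ which
satisfies a polynomial equation over $\mk$. We put
$\tr(K_{2\mu},\calF)=\sum_cc\,[\calF_c]$, the sum over the generalized
eigensheaves. For homology we take the alternating sum.

\begin{lemma}\label{lem:Ore}
Let $A'\subset A$ be generated by two intervals of the sequence $X_k$. Let
$\calN$ be a graded coherent sheaf with compatible actions of $A$ and $K_{2\mu}$.
Suppose that $\Tor_*^{A'}(\mk,\calN)$ is supported on $S$ and killed by a non
zero polynomial in $K_{2\mu}$. Then the same holds for $A$, and in $K(S/T)$
$$\tr\big(K_{2\mu},\Tor_*^A(\mk,\calN)\big)=
\tr\big(K_{2\mu},\Tor_*^{A'}(\mk,\calN)\big)\prod_\beta\big(1-\beta(t_\mu)e^\beta\big),$$
where $\beta$ runs over the degrees of the additional generators.
\end{lemma}

\begin{proof}
We may assume that there is one additional generator $X$, of degree $\beta$. By
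F1, $A$ is an Ore extension of $A'$. Left multiplication by $X$ gives an exact
sequence of right $A$-modules
$0\to\mk\otimes_{A'}A\to\mk\otimes_{A'}A\to\mk\to0$. In the long exact sequence
of $\Tor$, the map $X$ raises degrees by $\beta$ and multiplies the eigenvalues
of $K_{2\mu}$ by $\beta(t_\mu)$.
\end{proof}

The same sequences show that $H_*(\mu,-)$ is computed by a finite free resolution
of $\mk$. If $\mu$ is dominant, $H_*(\mu,\calN)$ is killed by the central
elements $E_\beta^\ell$ with $(\mu,\beta)>0$. By F2 it is supported on $Y_\mu$,
where $K_{2\mu}^\ell=\mu(g^{-1}xg)$ takes finitely many values. Applying
$\mathbb T_w$ and \eqref{eq:tau}, we see that this is true for every $\mu$. So we
can define
$$\Theta_\mu(\calN)=\tr\big(K_{2\mu},H_*(\mu,\calN)\big)\in K(Y_\mu/T).$$
Identifying $\calP_{w\mu}$ with $\calP_\mu$, Lemma \ref{lem:tau} and
\eqref{eq:tau} give, for dominant $\mu$,
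\begin{equation}\label{eq:sym}
\Theta_{w\mu}(\calE_V)=\tau_w^*\Theta_\mu(\calE_V),\qquad p_{w\mu}=p_\mu\circ\tau_w.
\end{equation}
From now on $\mu$ is reduced. Then the class
$D_\mu=\prod_{(\mu,\beta)>0}(1-\beta(t_\mu)e^\beta)$ is invertible.

\begin{proposition}\label{prp:ch}
There is a unique linear map $\ch_\mu:R_x\to K(\calP_\mu^x)$ such that
$$\Theta_\mu(v\otimes1)=D_\mu\cdot p_\mu^*\ch_\mu(v).$$
Moreover $\ch_{w\mu}=\ch_\mu$ for $w\in W$, and $\ch_0(v)=\dim v$.
\end{proposition}

\begin{proof}
By \eqref{eq:sym} we may assume $\mu$ dominant. Write $P=P_\mu$, and let
$\pi:X\to\calP_\mu^x$ be the restriction of $\calB\to\calP_\mu$. The fibers of
$\pi$ are flag varieties, and $Y_\mu/T$ is open in an affine bundle over $X$. So
$K(Y_\mu/T)$ is spanned by the classes $e^{\ell\nu}p_\mu^*\xi$. For
$s_i\in W_\mu$, the map $\tau_i^*$ takes such a class to
$e^{\ell s_i\nu}p_\mu^*\xi$. Averaging over $W_\mu$ shows that every invariant
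class comes from $\calP_\mu^x$, since $W_\mu$-invariant combinations of the
$e^{\ell\nu}$ come from $\calP_\mu$. By \eqref{eq:sym}, this proves existence.

For uniqueness suppose that $p_\mu^*\xi=0$. The Grothendieck variety
$\{(m,gB):g^{-1}mg\in B\}\subset P\times P/B$ defines a $P$-equivariant family of
perfect complexes on $P/B$. Their Euler characteristic is $|W_\mu|$, as one sees
at a regular semisimple $m$. Pulling back along $g\mapsto g^{-1}xg$ we get a
perfect complex $\calF$ on $X$, supported on $\calB^x$. Since $B\subset BB^-$,
the whole affine bundle over $\calB^x$ lies in $Y_\mu/T$. Therefore
$[\calF]\cdot\pi^*\xi=0$ in $K(\calB^x)$, and so $[R\pi_*\calF]\cdot\xi=0$. But
$[R\pi_*\calF]$ has non zero rank, hence it is a unit.

The last formula follows by taking ranks.
\end{proof}

We call the collection of the classes $\ch_\mu(v)$ the \emph{character} of $v$.

\subsection{The inversion formula}
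Let $\calU^\geq\subset\calU$ be generated by $U^\geq$ and $\mk[Y]$. Then $\calU$
is free over it, and we put $\Ind=\calU\otimes_{\calU^\geq}-$. Let
$\int:\calK(\calU)\to R_x$ be the map $v\otimes c\mapsto\chi(\calB,c)\,v$.

The set $Y_B=\{g:g^{-1}xg\in B\}$ is contained in $Y$, and
$K(Y_B/T)=K(\calB^x)$. The $T$-component of $g^{-1}xg$ is locally constant on
$Y_B$. For $a\in T$ and a graded sheaf $\calF$ on $Y_B$, let $\calF(a)$ be the
restriction of $\calF$ to the part where this component is $a^\ell$. We make it a
$\calU^\geq$-module by $E_i=0$ and $K_{2\lambda}=\lambda(a)$, and define
$$I_a:K(\calB^x)\to R_x,\qquad I_a(\calF)=\int\Ind\calF(a).$$
For example, $I_a$ takes the class of a point $gB$ to the baby Verma module of
highest weight $a$ over $g^{-1}xg$, transported to $x$.

Now let $\mu$ be dominant and reduced, and let $\Phi_\mu^+$ be the set of
positive roots orthogonal to $\mu$. The Koszul complex on the functions
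$E_\beta^\ell$, $\beta\in\Phi_\mu^+$, defines a map
$\kappa_\mu:K(Y_\mu/T)\to K(Y_B/T)$. Put
$$u_\mu=q^{-4(\mu,\rho)}e^{2(\ell-1)\rho}
\prod_{\beta\in\Phi_\mu^+}\big(1+e^\beta+\dots+e^{(\ell-1)\beta}\big)^{-1},$$
and define $J_\mu:K(\calP_\mu^x)\to R_x$ by the finite sum
\begin{equation}\label{eq:J}
J_\mu(\xi)=\frac1{\ell^r|W_\mu|}\sum_{a\in T}\mu(a)^{-1}
I_a\big(u_\mu D_\mu\,\kappa_\mu(p_\mu^*\xi)\big).
\end{equation}
We are going to show that these maps invert the character.

Twisting by the $\omega^\gamma$ gives an action of $\Lambda/\ell\Lambda$ on
$\calK(\calU^\geq)$. Let $\pi_\mu$ be the projection on the subspace where
$\omega^\gamma=\gamma(t_\mu)$ for all $\gamma$. Since $A_\mu\subset U^+$, the map
$\Theta_\mu$ is defined on $\calK(\calU^\geq)$, and
$\Theta_\mu\pi_\mu=\Theta_\mu$. The next Lemma is an analogue of the
concentration theorem of equivariant $K$-theory \cite{Th}.

\begin{lemma}\label{lem:conc}
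For every $\eta\in\calK(\calU^\geq)$,
$$\prod_{\beta\in\Phi_\mu^+}(1-e^{\ell\beta})\cdot\pi_\mu\eta=
\ell^{-r}\sum_{a\in T}\mu(a)^{-1}\,\kappa_\mu\big(D_\mu^{-1}\Theta_\mu\eta\big)(a).$$
\end{lemma}

\begin{proof}
Suppose first that $\eta=[\calN]$ with $\calN$ supported on $Y_\mu$. Lemma
\ref{lem:Ore} with $A'=\mk$ gives
$D_\mu^{-1}\Theta_\mu\eta=\tr(K_{2\mu},\calN)$. The homology of the Koszul
complex of $\calN$ is supported on $Y_B$, so the augmentation ideal of $U^+$ acts
nilpotently on it. It therefore has a filtration by modules $\calF(b)$. For these
$$\pi_\mu\calF(b)=\ell^{-r}\sum_{a^\ell=b^\ell}\mu(a)^{-1}\mu(b)\,\calF(a),$$
and the formula follows.

Both sides depend only on $\pi_\mu\eta$. So it is enough to prove that
$\pi_\mu[\calN]$ always lies in the span $K'$ of the modules supported on
$Y_\mu$. We use induction on the support of $\calN$. By d\'evissage we may assume
that $\calN$ is a module over $\calU^\geq/\mathfrak q$, where $\mathfrak q$ is a
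graded prime lying over an irreducible set $C\not\subset Y_\mu$, and that $\calN$
is torsion free over $\mk[C]$.

On a dense open subset of $C$ we have $g^{-1}xg\in BwB$ with $w\notin W_\mu$. By
Lemma \ref{lem:reduced} there is $\gamma\in(1-w)\Lambda$ with
$\gamma(t_\mu)\neq1$. By F4, $\omega^\gamma$ fixes every irreducible
representation over this open set. Hence it preserves $\mathfrak q$ and is
trivial on the center of $\calU^\geq/\mathfrak q$. The Skolem--Noether theorem
gives $c\neq0$ in $\calU^\geq/\mathfrak q$ with $cu=\omega^\gamma(u)c$ for all
$u$. We may replace $c$ by a homogeneous component. Being normal, $c$ is
invertible at the generic point of $C$. So it defines an injection
$e^{\deg c}\calN\to\omega^\gamma\calN$ whose cokernel has smaller support. By
induction
$$\big(\gamma(t_\mu)-e^{\deg c}\big)\pi_\mu[\calN]\in K'.$$
Since $e^{\deg c}$ is unipotent and $\gamma(t_\mu)\neq1$, we get
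$\pi_\mu[\calN]\in K'$.
\end{proof}

Write $z^\gamma$ for the basis of $\mk[\Lambda]$. Let $z^\gamma$ act on
$\calK(\calU^\geq)$ as $\omega^\gamma e^\gamma$, that is, by tensor product with
the one dimensional module of weight $\gamma$. Similarly $\mk[\Lambda]^W$ acts on
$R_x$ by tensor product with $\dot U$-modules. Frobenius twists act on $R_x$ by
their dimension. So both actions factor through finite dimensional quotients,
supported on $T[\ell]$ and on $T[\ell]/W$ respectively. Put
$\mathsf d=z^{2(\ell-1)\rho}\prod_{\beta>0}(1-z^\beta)$.

\begin{lemma}\label{lem:ind}
For $f\in\mk[\Lambda]$ and $v\in R_x$ we have
$\int\Ind\big(f\mathsf d\cdot(v\otimes1)\big)=\big(\sum_{w\in W}wf\big)v$.
\end{lemma}

\begin{proof}
By F5 and Proposition \ref{prp:KU}, the effect on $\calK(\calU)$ of tensoring
with a graded $\mathfrak u$-module depends only on its formal character $F$. We
can write $F=\sum h_\nu z^{\ell\nu}$ with $h_\nu\in\mk[\Lambda]^W$, and then
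$F\cdot(v\otimes1)=\sum h_\nu v\otimes e^{\ell\nu}$. Weyl's formula for
$\chi(\calB,e^{\ell\nu})$ gives
$$\int F\cdot(v\otimes1)=
\sum_{w\in W}w\bigg(\frac F{\prod_{\beta>0}(1-z^{\ell\beta})}\bigg)\cdot v.$$
For a $\calU$-module $\calN$, the tensor identity says that
$\Ind(z^\gamma\calN)$ is the tensor product of $\calN$ with the baby Verma module
of $\mathfrak u$ of highest weight $\gamma$. The latter has formal character
$z^\gamma\mathsf d^{-1}\prod_{\beta>0}(1-z^{\ell\beta})$. So we apply the formula
to $F=f\prod_{\beta>0}(1-z^{\ell\beta})$.
\end{proof}

\begin{theorem}\label{teo:inversion}
Let $\calM$ be a set of dominant reduced weights representing the $W$-orbits in
$\Lambda/\ell\Lambda$. For every $x\in BB^-$ and $v\in R_x$,
$$v=\sum_{\mu\in\calM}J_\mu\big(\ch_\mu(v)\big).$$
The term indexed by $\mu$ is the component of $v$ in the generalized eigenspace
of $\mk[\Lambda]^W$ at $t_\mu$. In particular
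$\ch:R_x\to\bigoplus_{\mu\in\calM}K(\calP_\mu^x)$ is injective.
\end{theorem}

\begin{proof}
Choose $f\in\mk[\Lambda]$ equal to $1$ to high order at $t_\mu$, and vanishing to
high order at the other points of $T[\ell]$. It acts on $\calK(\calU^\geq)$ as
$\pi_\mu$. By Lemma \ref{lem:reduced}, $\sum wf$ acts on $R_x$ as $|W_\mu|$ times
the projection on the generalized eigenspace at $t_\mu$. On the image of
$\pi_\mu$ we have $z^\gamma=\gamma(t_\mu)e^\gamma$, and therefore
$\mathsf d=u_\mu D_\mu\prod_{\beta\in\Phi_\mu^+}(1-e^{\ell\beta})$. Now insert
Lemma \ref{lem:conc}, with $\eta=v\otimes1$, into Lemma \ref{lem:ind}.
\end{proof}

\section{Branching rules}

Let $L$ be a standard Levi subgroup and $y$ the projection of $x$ to $L$. By F2,
restriction gives a map $R_x(G)\to R_y(L)$. Let
$i_\mu:L/(L\cap P_\mu)\to G/P_\mu$ be the inclusion.

Let $N_1,N_1^-$ be the unipotent radicals of $LB$ and $LB^-$. For $g\in L$ we
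have $g^{-1}xg\in N_1(g^{-1}yg)N_1^-$. Hence $Y^L=Y\cap L$ is the variety
attached to $L$ and $y$. Moreover
$$P_\mu\cap N_1LN_1^-=(P_\mu\cap N_1)(P_\mu\cap L)(P_\mu\cap N_1^-),$$
since the left side is irreducible and contains the right side as a closed subset
of the same dimension. So $i_\mu^{-1}(\calP_\mu^x)$ is fixed by $y$, and there is
a pull-back
$$i_\mu^*:K\big((G/P_\mu)^x\big)\longrightarrow K\big((L/L\cap P_\mu)^y\big).$$
By Lemma \ref{lem:reduced} we can choose a set $\calM_L\ni0$ of weights, reduced
for $G$ and dominant for $L$, representing the $W_L$-orbits in
$\Lambda/\ell\Lambda$. A superscript $L$ will indicate objects attached to $L$
and $y$.

\begin{theorem}\label{teo:branch}
Let $x\in BB^-$ and let $V$ be a finite dimensional $U_x$-module. For every
weight $\mu$ which is reduced for $G$ and dominant for $L$,
$$\ch^L_\mu(V|_L)=i_\mu^*\ch_\mu(V).$$
These equations, for $\mu\in\calM_L$, determine the composition multiplicities of
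$V|_L$. Explicitly,
$$[V|_L]=\sum_{\mu\in\calM_L}J^L_\mu\big(i_\mu^*\ch_\mu(V)\big).$$
\end{theorem}

\begin{proof}
We may assume $V$ irreducible. Let $j:Y^L\to Y$ be the inclusion, and regard
$\calN=j^*\calE_V$ as a $\calU^L$-module. If $\alpha_i$ is a simple root of $L$,
then $\tau_i$ preserves $Y^L$ and restricts to $\tau_i^L$. So by Lemma
\ref{lem:tau} the class of $\calN$ is fixed by $\mathbb T_i^L$. Proposition
\ref{prp:KU} for $L$ gives $[\calN]=\dim V\cdot[V|_L]\otimes1$.

Since $\calE_V$ is locally free over $Y$, the finite complex computing
$H_*(\mu,\calE_V)$ is locally free, and its restriction to $Y^L$ computes
$\Tor_*^{A_\mu}(\mk,\calN)$. By Lemma \ref{lem:PBW} iii) we can apply Lemma
\ref{lem:Ore} to $A_\mu^L\subset A_\mu$. We obtain, in $K(Y^L_\mu/T)$,
$$j^*\Theta_\mu(\calE_V)=\tr\big(K_{2\mu},\Tor_*^{A_\mu}(\mk,\calN)\big)
=\Theta_\mu^L(\calN)\cdot D_\mu/D_\mu^L.$$
Divide by $D_\mu\dim V$ and use $p_\mu\circ j=i_\mu\circ p_\mu^L$. The first
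claim then follows from the uniqueness in Proposition \ref{prp:ch}. The rest is
Theorem \ref{teo:inversion} for $L$.
\end{proof}

When $y$ is regular semisimple its fixed points are isolated. Then
$i_\mu^*\ch_\mu(V)$ is a collection of local intersection numbers, and
\eqref{eq:J} expresses $[V|_L]$ in terms of baby Verma modules by a finite
Fourier transform of these numbers.

In many cases no knowledge of the character is needed. Let $c(L)$ be the minimum,
over $\mu\neq0$, of the number of roots $\beta$ outside $L$ with
$(\mu,\beta)>0$. We write $G_x$ for the centralizer of $x$.

\begin{corollary}\label{cor:uniform}
Let $G$ be semisimple. Suppose that $\dim G_x<r+2c(L)$, or that $x$ lies in no
proper parabolic subgroup containing a maximal torus of $L$. Then for every
$U_x$-module $V$ of finite dimension,
$$[V|_L]=\ell^{-\dim L}\dim V\cdot[U_y(L)].$$
\end{corollary}

\begin{proof}
We have $\dim\calP_\mu^x\leq\dim\calB^x=(\dim G_x-r)/2$, and $i_\mu$ has
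codimension at least $c(L)$ for $\mu\neq0$. So in both cases $i_\mu^*=0$ for
$\mu\neq0$, and $[V|_L]=\dim V\cdot J_0^L(1)$. For every $\dot U(L)$-module $E$,
the module $E\otimes U_y(L)$ is free of rank $\dim E$. Thus $[U_y(L)]$ is an
eigenvector at $t_0=1$, and Theorem \ref{teo:inversion} gives
$[U_y(L)]=\ell^{\dim L}J_0^L(1)$.
\end{proof}

If $L$ contains no simple factor of $G$, then $c(L)\geq1$, so the Corollary
applies to every regular $x$. When $y$ is regular semisimple it gives the
multiplicity $\ell^{|\Phi^+|-|\Phi_L^+|-r}$ found in \cite{DM}.

\section{Computing characters}

\subsection{Semisimple classes}
Let $x\in T$. Then $U_x$ is graded, and $G_x$ is connected with Weyl group $W_x$.
Let $V$ be a $U_x$-module graded by $\Lambda\otimes\mathbb Q$, and let
$V_{b,\gamma}$ be the subspace of $V_\gamma$ where $K_{2\lambda}=\lambda(b)$ for
all $\lambda$. We call the grading \emph{symmetric} if the function
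$(b,\gamma)\mapsto\dim V_{b,\gamma}$ is $W_x$-invariant.

The components of $\calP_\mu^x$ are partial flag varieties of $G_x$. Replacing
$\mu$ by its conjugates under $W$, it is enough to describe $\ch_\mu$ on the
component $C=G_xP_\mu/P_\mu$. We regard $K(C)$ as a subring of $K(G_x/T)$.

\begin{proposition}\label{prp:ss}
Every irreducible $U_x$-module has a symmetric grading. For every module $V$ with
a symmetric grading,
$$\ch_\mu(V)|_C=\frac{\sum_\gamma\tr(K_{2\mu},V_\gamma)\,e^\gamma}
{\prod_{(\mu,\beta)>0,\ \beta(x)\neq1}(1-e^{\ell\beta})}.$$
Here the division is performed in the completion of $\mk[\Lambda]$ at $1$, where
it is possible, and the quotient is then mapped to $K(G_x/T)$.
\end{proposition}

\begin{proof}
Let $V$ be irreducible. It is a highest weight module, so it has a grading,
unique up to shift. We normalize it by $\sum\dim V_\gamma\cdot\gamma=0$. Over the
connected group $G_x\subset Y$ the algebra $\calU$ is $U_x\otimes\mk[G_x]$, so
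$\calE_V$ restricts to $\End(V)\otimes\mk[G_x]$. The $E_i^\ell$ vanish on $T$, so
$\tau_w(1)=\dot w$. For $w\in W_x$, Lemma \ref{lem:tau} now shows that $V$ is
isomorphic to its twist by $T_w$. Hence the grading is symmetric.

Write $F/\Pi$ for the fraction in the statement, and put
$F^*=\sum\dim V_\gamma\,e^{-\gamma}$. The torus $T$ acts on $\calE_V$ by left
translations on $Y$. So the part of $\Theta_\mu(\calE_V)$ supported on the smooth
component $Y\cap G_xP_\mu$ of $Y_\mu$ lifts to a class $\xi$ of graded sheaves
equivariant for this action. The conormal bundle of the component has Euler class
$\Pi$ along $G_x$. Restrict the complex computing $H_*(\mu,\calE_V)$ to $G_x$.
The self-intersection formula and Lemma \ref{lem:Ore} give
$\Pi\cdot\xi|_{G_x}=D_\mu FF^*$. At each $T$-fixed point of $G_x/T$ this is an
identity in the domain $\mk[\Lambda]$. So $D_\mu FF^*/\Pi$ is a Laurent
polynomial, and it equals $\xi|_{G_x}$ because restriction to the fixed points is
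injective. Now forget the equivariance. Being $W_x$-invariant, $F^*$ becomes
$\dim V$, and the formula follows.

In general write $[V]=\sum h_S[S]$ in the graded Grothendieck group, with $S$
irreducible and normalized, and $h_S$ a sum of shifts. The functions
$\dim S_{b,\gamma}$ and their shifts are linearly independent, by highest
weights. So the $h_S$ are $W_x$-invariant, hence constant in $K(G_x/T)$, and the
formula for $V$ follows from those for the $S$.
\end{proof}

\subsection{Specialization}
Let $\mk'$ be the field of Puiseux series over $\mk$, and $\calO$ its valuation
ring. Let $\tilde x$ be an $\calO$-point of $BB^-$ with reduction $x$. Every
module or sheaf over $\mk'$ is defined over a discretely valued subfield.
Choosing a lattice and reducing it gives the usual specialization maps $\spe$ of
integral Grothendieck groups, from those attached to $\tilde x$ to those attached
to $x$. We extend them to $\calO$-linear combinations by reducing the
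coefficients.

\begin{lemma}\label{lem:sp}
Specialization commutes with restriction to $L$, with transport by
$\calO$-points, and with the maps $\ch_\mu$.
\end{lemma}

\begin{proof}
The first claim is clear. The algebra $\calU$ and the $\mathbb T_i$ are defined
over $\calO$, so $\spe(v\otimes1)$ is fixed by the $\mathbb T_i$. Specialization
commutes with tensor product by perfect complexes defined over $\calO$, in
particular with derived fibers. By Proposition \ref{prp:KU},
$\spe(v\otimes1)=\spe(v)\otimes1$. Taking fibers at other points gives the second
claim. Similarly $\spe$ commutes with $\Theta_\mu$, since the homology is
computed by a fixed finite free resolution and the eigenvalues of $K_{2\mu}$ lie
in $\calO^\times$. This gives the third.
\end{proof}

\section{The case of $GL(n)$}

Let $G=GL(n)$ with the standard form $(\epsilon_j,\epsilon_k)=\delta_{jk}$, so
that $\ell>1$ is any odd number.

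\subsection{Standard representations}
Let $Q=MN_Q$ be the standard parabolic subgroup with
$M=GL(m_1)\times\dots\times GL(m_h)$. Let $a=(a_1,\dots,a_h)$ be central in $M$,
and let $\lambda=(\lambda^1,\dots,\lambda^h)$ be dominant for $M$. Take the Weyl
module of $M$ with highest weight $\lambda+\frac{\ell-1}2\sum\beta$, the sum being
over the roots of $N_Q$. Multiply the action of each $K_{2\nu}$ by $\nu(a)$, and
let the $E_i$ outside $M$ act by zero. For $x'\in a^\ell N_Q$ this module can be
induced to $U_{x'}$. If $x\in BB^-$ and $g^{-1}xg=x'$, transport gives a class
$$S_x(\lambda;a)\in R_x.$$
It does not depend on $g$. Indeed, by Lemma \ref{lem:sp} it is constant along
curves in the variety of all such $g$. This variety is a $Q$-bundle over a
product of Spaltenstein varieties, which are connected by \cite{KP} and Zariski's
main theorem.

Suppose that the $a_i^\ell$ are distinct. Then we can take $x=a^\ell$, and the
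induced module has a symmetric grading. Put $z_j=q^{2\mu_j}e^{\epsilon_j}$, and
let $s_{\lambda^i}$ be the Schur function in the variables $z_j$ of the $i$-th
block. Proposition \ref{prp:ss} gives
\begin{equation}\label{eq:std}
\ch_\mu S_x(\lambda;a)|_C=\mu(a)\prod_{i=1}^hs_{\lambda^i}\prod_{\{j,k\}}\theta_{jk}.
\end{equation}
The last product is over the pairs of indices in different blocks. If we order
each pair so that $\mu_j\geq\mu_k$, then $\theta_{jk}$ is
$\sum_{|m|<\ell/2}(z_j/z_k)^m$, divided by $1-e^{\ell(\epsilon_j-\epsilon_k)}$
when $\mu_j>\mu_k$. Each $\theta_{jk}$ is a unit.

Every $x$ is conjugate into some $a^\ell N_Q$. It is enough to take one block for
each column of the Jordan type of each eigenvalue, of size equal to the length of
the column.

\begin{proposition}\label{prp:span}
For every $x\in BB^-$, and with this choice of $Q$ and $a$, the classes
$S_x(\lambda;a)$ span $R_x$, and the map $\ch$ of Theorem \ref{teo:inversion} is
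bijective.
\end{proposition}

\begin{proof}
Since $\ch$ is injective, it is enough to show that the characters of the
$S_x(\lambda;a)$ span $\bigoplus_{\mu\in\calM}K(\calP_\mu^x)$.

Let first $x$ be semisimple. By Lemma \ref{lem:reduced}, the components $C$ of
the varieties $\calP_\mu^x$ correspond bijectively to the $W_x$-orbits in
$T[\ell]$. The ring $K(C)$ is a quotient of the completed local ring of $T/W_x$
at the corresponding point. So $\mk[\Lambda]^{W_x}$ maps onto $\bigoplus K(C)$,
and the claim follows from \eqref{eq:std}.

In general we may assume that $x=a^\ell u$, with $u\in N_Q$ commuting with
$a^\ell$. Deform it to $\tilde x=\tilde a^\ell u$ with the $\tilde a_i^\ell$
distinct. By Lemma \ref{lem:sp} and the previous argument, it suffices to show
that the specializations of sheaves on $\calP_\mu^{\tilde x}$ span
$K(\calP_\mu^x)$. Since $K(\calB^x)$ maps onto $K(\calP_\mu^x)$, we may replace
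$\calP_\mu$ by $\calB$. Both $\calB^x$ and $\calB^{\tilde x}$ lie in the fixed
locus of $a^\ell$, whose components are products of flag varieties. So we may
assume $x$ unipotent.

In this case $\calB^x$ is paved by affine spaces, and its homology embeds in that
of $\calB$ \cite{Sp}. The image is the span of all derivatives of the Specht
polynomials \cite{DP1,BeG}. In other words it is generated, as a module over
$H^*(\calB)$, by the classes of the varieties $MwB/B$. These are the classes of
the components of $\calB^{\tilde x}$. Specialization commutes with direct image
to $\calB$, and the claim follows by Riemann--Roch.
\end{proof}

\subsection{The interlacing rule}
The restriction of a $U_x$-module to $U_q(GL(n-1))$ lies over the matrix
$y\in GL(n-1)$ whose inverse is the upper left corner of $x^{-1}$. For weights of
$GL(m-1)$ and $GL(m)$ we write $\nu\prec\lambda$ if
$\lambda_1\geq\nu_1\geq\lambda_2\geq\dots\geq\nu_{m-1}\geq\lambda_m$. For $m=1$
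there is a single, empty, $\nu$, and empty blocks are omitted below. By
Proposition \ref{prp:span}, the following Theorem determines the restriction map
$R_x\to R_y$ for every $x$.

\begin{theorem}\label{teo:GL}
Let $x\in BB^-$ be conjugate into $a^\ell N_Q$. The characteristic polynomial of
$y$ has the form $\prod_{i=1}^h(t-a_i^\ell)^{m_i-1}\prod_{k=1}^{h-1}(t-c_k)$, and
$$S_x(\lambda;a)|_{GL(n-1)}=\sum_{\nu^i\prec\lambda^i}\ \sum_{b_k^\ell=c_k}
S_y(\nu^1,\dots,\nu^h,0,\dots,0;\,a_1,\dots,a_h,b_1,\dots,b_{h-1}),$$
where the blocks on the right have sizes $m_1-1,\dots,m_h-1,1,\dots,1$.
\end{theorem}

\begin{proof}
Write $x=gx'g^{-1}$ with $x'\in a^\ell N_Q$, and suppose first that $(g,x',a)$ is
generic. Then $x$ is semisimple, with eigenspaces $X_i$ of dimension $m_i$, and
$X_i'=X_i\cap\mk^{n-1}$ is a hyperplane in $X_i$ on which $y=a_i^\ell$. The
quotient of the characteristic polynomials of $y^{-1}$ and $x^{-1}$ is
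$\sum_ip_i/(t-a_i^{-\ell})$, with $p_i$ generic of sum $1$. So the remaining
eigenvalues $c_k$ of $y$ are simple and different from the $a_i^\ell$.

By Theorem \ref{teo:inversion}, it suffices to compare characters at the dominant
weights $\mu'$ of $GL(n-1)$ with entries in $[0,\ell-1]$. We apply Theorem
\ref{teo:branch} to $L=GL(n-1)\times GL(1)$ and $\mu=(\mu',0)$. For a flag in
$\calP_\mu$, let $F$ be its member of dimension $\#\{j:\mu_j>0\}$. The image of
$i_\mu$ is the locus $F\subset\mk^{n-1}$.

A component $C$ of $\calP_\mu^x$ is a product of partial flag varieties of the
$X_i$. It misses this locus if $X_i\subset F$ for some $i$. Otherwise it meets it
transversally, along the corresponding product $C'$ of partial flag varieties of
the $X_i'$. The line bundle $X_i/X_i'$ is trivial. So $i_\mu^*$ acts on
\eqref{eq:std} by setting $e^{\epsilon_j}=1$ for one index $j$ with $\mu_j=0$ in
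each block. Call these $h$ indices special. By the classical rule,
$s_{\lambda^i}$ becomes $\sum_{\nu^i\prec\lambda^i}s_{\nu^i}$.

Now apply \eqref{eq:std} to the right side. Because of the factors
$b_k^{\mu_j}$, the sum over the $b_k$ vanishes on a component unless $\mu_j=0$ on
all the new blocks. The remaining components are exactly the $C'$, and on them
the sum gives a factor $\ell^{h-1}$. Call special the $h-1$ indices of the new
blocks; again they have $e^{\epsilon_j}=1$. On both sides, each non special index
is paired with $h-1$ special ones. Each pair of special indices contributes a
factor $\ell$, and $\binom h2=\binom{h-1}2+h-1$. So the characters agree.

In general, lift $(g,x',a)$ to an $\calO$-point which is generic over $\mk'$. The
$\tilde c_k$ and $\tilde b_k$ lie in $\calO^\times$, and the flag used to define
the right side extends over $\calO$ by properness. The induced modules are
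defined and free over $\calO$. The Theorem now follows from Lemma \ref{lem:sp}.
\end{proof}

For $h=1$ this is the classical interlacing rule. For $h=n$ and $y$ regular
semisimple it is the multiplicity one theorem of \cite{DM}. All the terms on the
right are again standard, so the rule can be iterated down to $GL(1)$. Over every
$x$, it thus describes the spectrum of the Gelfand--Zeitlin subalgebra on a
standard representation, with multiplicities, by patterns which are partly
interlacing and partly periodic.

\end{document}
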